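\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumitem,hyperref}
\allowdisplaybreaks
\numberwithin{equation}{section}

\newcommand{\para}[1]{\vspace{3mm}\noindent\textbf{#1.}}
\newcommand{\R}{\mathbb R}
\newcommand{\Sp}{\mathbb S}
\newcommand{\Hs}{\mathbf H}
\newcommand{\DD}{\mathcal D}
\newcommand{\tn}[1]{|\!|\!|#1|\!|\!|}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\supp}{supp}
\newtheorem{The}{Theorem}[section]
\newtheorem{Lem}[The]{Lemma}
\newtheorem{Pro}[The]{Proposition}
\newtheorem{Def}[The]{Definition}
\newtheorem{Rem}[The]{Remark}

\title{An inverse problem for the anisotropic fractional conductivity equation with measurable coefficients}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove global uniqueness for the anisotropic fractional conductivity equation (AFCE) of non-local vector calculus. Measurements on two arbitrary open subsets of a homogeneous exterior determine the conductivity matrix, up to the part of it which does not enter the equation. Nothing is assumed about the conformal class, and there is no invariance under changes of variables. In dimensions $2$, $3$ and $4$ the matrix need only be bounded and measurable, with a value on the diagonal in the $L^1$ sense. In higher dimensions the result covers continuous matrices and arithmetic means of measurable ones. The proof combines an Alessandrini identity with a Runge approximation which is independent of the coefficients, and with a high frequency limit. We also recover measurable jump kernels with a general dependence on position and direction.

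\medskip
\noindent\emph{Keywords:} Anisotropic fractional conductivity, Non-local operators, Inverse problems, Calder\'on problem. \emph{MSC:} 35R11, 35R30.
\end{abstract}

\section{Introduction}

The subject of this paper is the Calder\'on problem for the anisotropic fractional conductivity equation (AFCE). We show that exterior measurements determine a matrix-valued conductivity which varies from point to point, and which need not be continuous.

Throughout, $\Omega\subset\R^n$, $n\geq2$, is a bounded open set with Lipschitz boundary. In the classical problem (\cite{Ca80}) the conductivity is a positive definite matrix $\gamma(x)$, and a boundary voltage $f$ produces the solution of
$$\left\{\begin{array}{ll}\nabla\cdot(\gamma\nabla u)=0&\text{in }\Omega\\ u=f&\text{on }\partial\Omega\end{array}\right.\;.$$
One asks whether the Dirichlet-to-Neumann (DN) map determines $\gamma$. This is possible only up to diffeomorphisms fixing the boundary. In the plane there is no other obstruction, even for bounded measurable $\gamma$ (\cite{ALP05}). For $n\geq3$, uniqueness in the smooth case has recently been announced in \cite{OA26a}, and a three-dimensional counterexample with bounded measurable scalar conductivities in \cite{OA26b}.

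The non-local counterpart of this equation comes from the vector calculus of \cite{DGLZ12}, where it is the basic model for diffusion with long range interactions. Its coefficient is a matrix $\Theta(x,y)$ attached to each pair of points. Fix $s\in(0,1)$, let $\nabla^s$ be the two-point fractional gradient and $(\nabla\cdot)^s$ its adjoint, and put $\Omega_e=\R^n\setminus\overline\Omega$. The Dirichlet problem for AFCE is
$$\left\{\begin{array}{ll}(\nabla\cdot)^s(\Theta\nabla^su)=0&\text{in }\Omega\\ u=f&\text{in }\Omega_e\end{array}\right.\;,$$
and the DN map $\Lambda_\Theta$ sends $f$ to $(\nabla\cdot)^s(\Theta\nabla^su)|_{\Omega_e}$. The inverse problem is to find $\Theta$ from $\Lambda_\Theta$.

Exterior inverse problems of this kind begin with \cite{GSU20}. The scalar case $\Theta=\sqrt{\gamma(x)\gamma(y)}\,I$ was introduced in \cite{Co20a}. It has been solved with decreasing regularity (see e.g.\ \cite{CRZ22}), and finally for bounded measurable $\gamma$ in \cite{UZ26}. The work \cite{Co20b} on the fractional magnetic Schr\"odinger equation recovers a general scalar weight $\sigma(x,y)$, provided that $\sigma=1$ outside $\Omega^2$.

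The anisotropic problem was posed in \cite[Question Q2]{Co22}. Uniqueness was obtained there for H\"older continuous matrices which are known in advance to satisfy $\Theta_2=(1+\rho(x))(1+\rho(y))\Theta_1$ for some $\rho\in C_c^\infty(\Omega)$. Thus the anisotropy is given, and a scalar factor is found. An unknown anisotropy is recovered in \cite{Li26}, but for translation invariant kernels. To our knowledge, the recovery of an unknown, position dependent anisotropy in AFCE has remained open even for smooth coefficients. There are also uniqueness theorems for spectral powers of Laplace--Beltrami operators (\cite{FGKRSU25}, \cite{FKU26}) and for models of fractional elasticity (\cite{CdHS23}, \cite{FL26}), which concern different operators.

We work in a class $\mathcal T$ of bounded, measurable, uniformly positive matrices, defined in Section 3. As in \cite{Co22} the exterior is homogeneous, in the sense that $\Theta(x,y)=\Theta_e(x)$ for $y\in\Omega_e$. We also ask that $\Theta$ have a value $\Theta_d(x)$ on the diagonal in the $L^1$ sense. Otherwise $\Theta$ is arbitrary on $\Omega^2$. The equation involves only the scalar $\Theta(x,y)(y-x)\cdot(y-x)$, and we write $\Theta_1\sim\Theta_2$ when these scalars agree almost everywhere.

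\begin{The}\label{main}
Let $n\geq2$, $s\in(0,1)$ and $\Theta_1,\Theta_2\in\mathcal T$. Assume any one of the following:
\begin{enumerate}[label=(\roman*)]
\item $2s(n-2)\leq n$, which is always true if $n\leq4$ or $s\leq1/2$;
\item $\Theta_{2,e}/\tr\Theta_{2,e}$ is uniformly continuous in $\Omega$;
\item $\Theta_i(x,y)=\frac12(\gamma_i(x)+\gamma_i(y))$ for $i=1,2$, with bounded measurable matrices $\gamma_i$.
\end{enumerate}
Let $W_1,W_2\subset\Omega_e$ be non-empty open sets. If
$$\Lambda_{\Theta_1}f|_{W_2}=\Lambda_{\Theta_2}f|_{W_2}\qquad\text{for all }f\in C_c^\infty(W_1),$$
then $\Theta_1\sim\Theta_2$. Moreover, $\Theta_{1,e}=\Theta_{2,e}$ and $\Theta_{1,d}=\Theta_{2,d}$ as matrices.
\end{The}

The symmetrized matrices considered in \cite{Co22} belong to $\mathcal T$ and satisfy \emph{(ii)}. Hence Theorem \ref{main} settles the question raised there on Lipschitz domains, for all $n\geq2$ and all $s$. The gauge $\sim$ cannot be removed (Remark \ref{gauge}). If $\Theta(x,y)$ is any continuous mean of $\gamma(x)$ and $\gamma(y)$, then $\Theta_d=\gamma$. In particular, in three dimensions a bounded measurable matrix $\gamma$ is determined with no gauge at all, in contrast with the local problem. Some condition on the exterior is needed for disjoint $W_1,W_2$, already in the scalar case (\cite{RZ23}). We do not know whether \emph{(ii)} and \emph{(iii)} can both be dropped when $n\geq5$ and $s>n/(2n-4)$.

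Our starting point is the scheme of \cite{GSU20} in the form given to it in \cite{Co20b}: a two-point weight is recovered from an integral identity, through the weak unique continuation property (WUCP) and the Runge approximation property (RAP). That scheme needs the interactions between $\Omega$ and $\Omega_e$ to be known, while here they carry the unknown matrix $\Theta_e$. We therefore do not approximate solutions. We approximate the source which an exterior datum creates in $\Omega$, and we show that a single sequence of data does this for all coefficients at once. This allows us to place oscillating sources inside $\Omega$. After an average over the frequency, their energy converges even for measurable coefficients. The limit contains the square of a quadratic form built from $\Theta_e$, divided by one built from $\Theta_d$, and unique factorization of polynomials identifies both matrices up to a scalar. The hypotheses \emph{(i)--(iii)} are used only after this point. In Section 6 the same method recovers kernels whose angular dependence is not quadratic.

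\section{Preliminaries}

\para{Matrices} Let $\mathrm{Sym}$ be the space of symmetric $n\times n$ matrices, with $M:N=\sum M_{jk}N_{jk}$ and the Euclidean norm $|M|$. Coefficient matrices are always real. We write
$$\widetilde M:=(\tr M)I+2sM,\qquad \widetilde M[\xi]:=\widetilde M\xi\cdot\xi .$$
The linear map $M\mapsto\widetilde M$ is injective, because $\tr\widetilde M=(n+2s)\tr M$. It preserves positive definiteness.

\begin{Lem}\label{algebra}
Let $M_1,M_2,N_1,N_2\in\mathrm{Sym}$ be positive definite, and assume
$$\widetilde M_1[\xi]^2\,\widetilde N_2[\xi]=\widetilde M_2[\xi]^2\,\widetilde N_1[\xi]\qquad\text{for all }\xi\in\R^n.$$
Then $M_1=\phi M_2$ and $N_1=\phi^2N_2$ for some $\phi>0$.
\end{Lem}
\begin{proof}
A positive definite quadratic form is irreducible in $\R[\xi_1,\dots,\xi_n]$, since for $n\geq2$ a linear factor would have non-zero real roots. If $\widetilde M_1[\xi]$ and $\widetilde M_2[\xi]$ were not proportional, the quartic $\widetilde M_1[\xi]^2$ would divide the quadratic $\widetilde N_1[\xi]$. Hence $\widetilde M_1=\phi\widetilde M_2$ with $\phi>0$, and then $\widetilde N_1=\phi^2\widetilde N_2$.
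\end{proof}

\para{Sobolev spaces} We use $\hat u(\xi)=\int e^{-ix\cdot\xi}u\,dx$, $\langle\xi\rangle=(1+|\xi|^2)^{1/2}$ and $\|u\|_{H^r}^2=(2\pi)^{-n}\int\langle\xi\rangle^{2r}|\hat u|^2d\xi$. The pairing $\langle\cdot,\cdot\rangle$ extends the $L^2$ product and is linear in the first entry. The space $\tilde H^s(\Omega)$ is the closure of $C_c^\infty(\Omega)$ in $H^s(\R^n)$, and $H^{-s}(\Omega)$ is its antidual. Since $\Omega$ is Lipschitz, $\tilde H^s(\Omega)$ consists of all $u\in H^s(\R^n)$ which vanish in $\Omega_e$ (\cite[Theorem 3.29]{Mc00}). Functions in $L^2(\Omega)$ are extended by zero.

Fix the annulus $E=\{1\leq|\xi|\leq2\}$. For a rough function $u$ and a fixed $\xi$, the norm $\|e^{i\tau x\cdot\xi}u\|_{H^{-s}}$ may decay much more slowly than $\tau^{-s}$. On average this does not happen. Averaging over the frequency was used to a similar end in \cite{HT13}.

\begin{Lem}\label{average}
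For $u\in L^2(\R^n)$ and $\tau>0$,
$$\int_E\|e^{i\tau x\cdot\xi}u\|^2_{H^{-s}(\R^n)}\,d\xi\leq C_{n,s}\,\tau^{-2s}\|u\|^2_{L^2}.$$
\end{Lem}
\begin{proof}
The left hand side is $(2\pi)^{-n}\int|\hat u(\eta)|^2\int_E\langle\eta+\tau\xi\rangle^{-2s}d\xi\,d\eta$. The inner integral is at most $\tau^{-2s}\int_E|\xi+\eta/\tau|^{-2s}d\xi$, and the last integral is bounded uniformly in $\eta/\tau$ because $2s<n$.
\end{proof}

\para{Non-local operators} Let $\Sp$ be the unit sphere and $z'=z/|z|$. Omitting a normalizing constant which plays no role, the fractional gradient of \cite{DGLZ12}, \cite{Co20a} is
$$\nabla^su(x,y)=\frac{u(x)-u(y)}{\sqrt2\,|y-x|^{n/2+s}}\,(y-x)'.$$
It is bounded from $H^s(\R^n)$ to $L^2(\R^{2n})$. For $\theta\in\Sp$ and $w\in C_c^\infty(\R^n)$ let
$$D_\theta w(x):=\frac12\int_0^\infty\frac{2w(x)-w(x+r\theta)-w(x-r\theta)}{r^{1+2s}}\,dr .$$
This is the Fourier multiplier $c_s|\theta\cdot\xi|^{2s}$, where $c_s=\int_0^\infty(1-\cos r)r^{-1-2s}dr$. To a bounded measurable function $\alpha(x,\theta)$, even in $\theta$, we associate an operator and its symbol:
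$$Q_\alpha w(x):=\int_\Sp\alpha(x,\theta)D_\theta w(x)\,d\theta,\qquad p_\alpha(x,\xi):=c_s\int_\Sp\alpha(x,\theta)|\theta\cdot\xi|^{2s}d\theta .$$
By polar coordinates,
\begin{equation}\label{offsupport}
Q_\alpha w(x)=-\int_{\R^n}\frac{\alpha(x,(y-x)')}{|y-x|^{n+2s}}\,w(y)\,dy\qquad\text{for }x\notin\supp w .
\end{equation}

For quadratic $\alpha$ we need the matrix-valued operator $\Hs w:=\int_\Sp\theta\otimes\theta\,D_\theta w\,d\theta$. Integrating $|z_1|^{2s}z_j^2$ against a Gaussian gives $\int_\Sp|\theta_1|^{2s}\theta_1^2\,d\theta=(1+2s)\int_\Sp|\theta_1|^{2s}\theta_j^2\,d\theta$ for $j\neq1$. By rotation invariance the symbol of $\Hs$ is therefore $c_*|\xi|^{2s-2}(|\xi|^2I+2s\,\xi\otimes\xi)$, with $c_*=c_*(n,s)>0$. Hence
\begin{equation}\label{quadratic}
\alpha(x,\theta)=M(x)\theta\cdot\theta\quad\Longrightarrow\quad Q_\alpha w=M:\Hs w,\qquad p_\alpha(x,\xi)=c_*|\xi|^{2s-2}\widetilde M(x)[\xi].
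\end{equation}
For $m\in L^2(\R^n,\mathrm{Sym})$ let $\Hs^*m\in H^{-2s}$ be given by $\langle\Hs^*m,w\rangle=\langle m,\Hs w\rangle$, and let
$$\DD m:=\sum_{j,k}\partial_j\partial_k\widetilde m_{jk}\in H^{-2}(\R^n).$$
Comparing Fourier transforms we find
\begin{equation}\label{factor}
\Delta\Hs^*m=c_*(-\Delta)^s\DD m,\qquad\text{and}\qquad \Hs^*m=0\text{ in }\R^n\iff\DD m=0\text{ in }\R^n .
\end{equation}
Factorizations of this type appear in \cite{CdHS23}, \cite{Co22} and \cite{Li26}.

\section{Definition and properties of AFCE}

\para{Anisotropic fractional conductivity equation}

\begin{Def}
The class $\mathcal T$ consists of the measurable maps $\Theta:\R^{2n}\to\mathrm{Sym}$ such that
\begin{enumerate}[label=(c\arabic*)]
\item $\Theta(x,y)=\Theta(y,x)$ and $\lambda I\leq\Theta\leq\lambda^{-1}I$ for some $\lambda>0$;
\item $\Theta(x,y)=\Theta_e(x)$ for $x\in\R^n$ and $y\in\Omega_e$, where $\Theta_e$ equals a constant matrix $\Theta_0$ in $\Omega_e$;
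\item there is a matrix function $\Theta_d$ with $\Theta(x,x+\epsilon z)\to\Theta_d(x)$ in $L^1_{loc}(\Omega_x\times\R^n_z)$ as $\epsilon\to0^+$.
\end{enumerate}
\end{Def}

\begin{Rem}\label{means}
Property (c3) holds if $\Theta$ is continuous on $\Omega^2$. It also holds for means of measurable matrices. Let $F$ be a continuous map from pairs of positive definite matrices to positive definite matrices, with $F(M,N)=F(N,M)$ and $F(M,M)=M$. Let $\gamma$ be bounded, measurable, uniformly positive and constant in $\Omega_e$. Then $\Theta=F(\gamma(x),\gamma(y))$ lies in $\mathcal T$ and $\Theta_d=\gamma$, because translations are continuous in $L^1_{loc}$. The matrix geometric mean gives $\sqrt{\gamma(x)\gamma(y)}\,I$ when $\gamma$ is scalar.
\end{Rem}

The \emph{weight} of $\Theta$ is $\sigma(x,y):=\Theta(x,y)(y-x)'\cdot(y-x)'$. With $J(x,y):=\sigma(x,y)|x-y|^{-n-2s}$, the form $\langle\Theta\nabla^su,\nabla^sv\rangle$ equals
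\begin{equation}\label{form}
B[u,v]:=\frac12\int_{\R^{2n}}J(x,y)(u(x)-u(y))\overline{(v(x)-v(y))}\,dx\,dy .
\end{equation}
Several of our arguments apply to a larger class of weights.

\begin{Def}
The class $\mathcal W$ consists of the symmetric measurable functions $\sigma$ on $\R^{2n}$ for which there are $\lambda>0$ and measurable functions $a,b:\Omega\times\Sp\to[\lambda,\lambda^{-1}]$, even in the second variable, such that
\begin{enumerate}[label=(w\arabic*)]
\item $0\leq\sigma\leq\lambda^{-1}$, and $\sigma(x,y)\geq\lambda$ if $x\in\Omega$;
\item $\sigma(x,y)=a(x,(y-x)')$ for $x\in\Omega$ and $y\in\Omega_e$;
\item $\sigma(x,x+\epsilon z)\to b(x,z')$ in $L^1_{loc}(\Omega\times\R^n)$ as $\epsilon\to0^+$.
\end{enumerate}
\end{Def}

\noindent The weight of $\Theta\in\mathcal T$ belongs to $\mathcal W$, with $a=\Theta_e\theta\cdot\theta$ and $b=\Theta_d\theta\cdot\theta$.

\para{The gauge} By definition, $\Theta_1\sim\Theta_2$ means that $\sigma_1=\sigma_2$ a.e. If $u,v\in H^s$ have disjoint compact supports, then
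\begin{equation}\label{disjoint}
B[u,v]=-\int_{\R^{2n}}J(x,y)u(x)\overline{v(y)}\,dx\,dy .
\end{equation}
Thus $\Theta_1\sim\Theta_2$ holds exactly when the two matrices define the same operator.

\begin{Rem}\label{gauge}
Let $0\leq\chi\in C_c^\infty(\Omega)$. Adding $\chi(x)\chi(y)\big(|y-x|^2I-(y-x)\otimes(y-x)\big)$ to $\Theta$ preserves all its symmetries and does not change $\sigma$. Hence no measurement determines the whole matrix on $\Omega^2$, and the question of \cite{Co22} has to be read modulo $\sim$. The same phenomenon affects the perpendicular part of the vector potential in \cite{Co20b}.
\end{Rem}

\para{Bilinear form} Let $\sigma\in\mathcal W$. The form $B$ is bounded on $H^s(\R^n)$. By \emph{(w1)} and the fractional Poincar\'e inequality it is coercive on $\tilde H^s(\Omega)$. By the Lax--Milgram theorem, $Lv:=B[v,\cdot]$ defines an isomorphism $L:\tilde H^s(\Omega)\to H^{-s}(\Omega)$. We call its inverse $G$, and we write $Qw:=Q_aw\in L^2(\Omega)$.

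If $f\in C_c^\infty(\Omega_e)$ and $v\in\tilde H^s(\Omega)$, then \eqref{offsupport}, \eqref{disjoint} and \emph{(w2)} give $B[f,v]=\langle Qf,v\rangle$. Therefore
\begin{equation}\label{solution}
u_f:=f-GQf
\end{equation}
is the unique weak solution with exterior value $f$. That is, $u_f-f\in\tilde H^s(\Omega)$ and $B[u_f,v]=0$ for all $v\in\tilde H^s(\Omega)$.

The next Lemma shows that the constant solution can be reached by data which vanish near $\partial\Omega$. It will allow us to treat disjoint sets $W_1,W_2$.

\begin{Lem}\label{constants}
Let $\sigma\in\mathcal W$, and let $f_j\in C_c^\infty(\Omega_e)$ satisfy $0\leq f_j\leq1$ and $f_j\to1$ pointwise in $\Omega_e$. Then $u_{f_j}\to1$ in $L^2(\Omega)$.
\end{Lem}
\begin{proof}
Write $u_j=u_{f_j}$. Testing the equation with $(u_j-1)_+$ and $(u_j)_-$ gives $0\leq u_j\leq1$. Let $v=1-u_j$ and $d(x)=\mathrm{dist}(x,\Omega_e)$. For $x\in\Omega$ put
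$$\kappa(x)=\int_{\Omega_e}J(x,y)\,dy,\qquad\kappa_j(x)=\int_{\Omega_e}J(x,y)(1-f_j(y))\,dy .$$
Then $0\leq\kappa_j\leq\kappa$ and $\kappa_j\to0$ a.e. Since $\Omega$ is Lipschitz, $\kappa$ is comparable to $d^{-2s}$.

Fix $\beta$ with $\max\{0,s-1/2\}<\beta<s$, and let $\chi=d^\beta$. The function $\kappa\chi^2$ is comparable to $d^{2\beta-2s}$, so it is integrable and bounded away from zero in $\Omega$. We always have $|\chi(x)-\chi(y)|\leq|x-y|^\beta$, and for $|x-y|<d(x)/2$ we have $|\chi(x)-\chi(y)|\leq Cd(x)^{\beta-1}|x-y|$. Hence
\begin{equation}\label{chi}
\int_{\R^n}\frac{|\chi(x)-\chi(y)|^2}{|x-y|^{n+2s}}\,dy\leq Cd(x)^{2\beta-2s}\leq C'\kappa(x)\chi(x)^2,\qquad x\in\Omega .
\end{equation}
In particular $\chi\in\tilde H^s(\Omega)$. Since $H^s\cap L^\infty$ is an algebra, $\varphi=\chi^2v^{2\ell-1}$ belongs to $\tilde H^s(\Omega)$ for every integer $\ell\geq1$. The equation $B[u_j,\varphi]=0$ reads
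\begin{equation}\label{tested}
\frac12\int_{\Omega^2}J\,(v(x)-v(y))(\varphi(x)-\varphi(y))\,dx\,dy+\int_\Omega\kappa\chi^2v^{2\ell}dx=\int_\Omega\kappa_j\varphi\,dx .
\end{equation}
Let $V=v^\ell$. By convexity $\ell v(x)^{\ell-1}(v(x)-v(y))\geq V(x)-V(y)$. We multiply this by $(\chi^2V)(x)$ and add the same inequality with $x$ and $y$ exchanged:
\begin{align*}
\ell\,(v(x)-v(y))(\varphi(x)-\varphi(y))&\geq(V(x)-V(y))\big((\chi^2V)(x)-(\chi^2V)(y)\big)\\
&=\big((\chi V)(x)-(\chi V)(y)\big)^2-V(x)V(y)(\chi(x)-\chi(y))^2 .
\end{align*}
By $2V(x)V(y)\leq V(x)^2+V(y)^2$ and \eqref{chi}, the first term of \eqref{tested} is at least $-\frac C\ell\int_\Omega\kappa\chi^2v^{2\ell}dx$, with $C$ independent of $j$ and $\ell$. For a fixed $\ell\geq2C$ we obtain
$$\int_\Omega\kappa\chi^2(1-u_j)^{2\ell}dx\leq2\int_\Omega\kappa_j\chi^2dx .$$
The right hand side tends to $0$ by dominated convergence.
\end{proof}

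\para{The DN-map and the integral identity} For $f,g\in C_c^\infty(\Omega_e)$ the DN map is defined by $\langle\Lambda f,g\rangle:=B[u_f,g]$. We also introduce
\begin{equation}\label{defN}
N[w,w^*]:=\langle GQw,Qw^*\rangle,\qquad w,w^*\in C_c^\infty(\R^n).
\end{equation}
Here the supports of $w$ and $w^*$ may meet $\Omega$. When two weights are compared, the index $i=1,2$ is attached to all the objects above.

\begin{Lem}\label{identity}
Let $\sigma_1,\sigma_2\in\mathcal W$ coincide on $\Omega_e^2$. If $f,g\in C_c^\infty(\Omega_e)$ have disjoint supports, then
$$\langle(\Lambda_1-\Lambda_2)f,g\rangle=N_2[f,g]-N_1[f,g].$$
\end{Lem}
\begin{proof}
By \eqref{solution}, for all $f,g\in C_c^\infty(\Omega_e)$,
\begin{equation}\label{schur}
\langle\Lambda_if,g\rangle=B_i[f,g]-B_i[G_iQ_if,g]=B_i[f,g]-N_i[f,g].
\end{equation}
If the supports are disjoint, then $B_1[f,g]=B_2[f,g]$ by \eqref{disjoint}.
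\end{proof}

\para{The WUCP and the RAP} We use \cite[Theorem 1.2]{GSU20}: if $u\in H^r(\R^n)$ for some $r\in\R$, and $u$ and $(-\Delta)^su$ both vanish in a non-empty open set, then $u=0$. For matrix fields it takes the following form.

\begin{Lem}\label{wucp}
Let $m\in L^2(\R^n,\mathrm{Sym})$. If $m$ and $\Hs^*m$ vanish in a non-empty open set, then $\DD m=0$ and $\Hs^*m=0$ in $\R^n$.
\end{Lem}
\begin{proof}
The operators $\DD$ and $\Delta$ are local. By \eqref{factor}, both $\DD m$ and $(-\Delta)^s\DD m$ vanish in that open set. Thus $\DD m=0$, and \eqref{factor} gives $\Hs^*m=0$.
\end{proof}

The field $m$ itself need not vanish. Nevertheless, the Lemma yields a RAP in which the approximating data do not depend on the conductivity.

\begin{Lem}\label{rap}
Let $W\subset\Omega_e$ be open and non-empty, and let $w\in C_c^\infty(\R^n)$. There are $f_j\in C_c^\infty(W)$ such that $Qf_j\to Qw$ in $L^2(\Omega)$ for every $\Theta\in\mathcal T$.
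\end{Lem}
\begin{proof}
Let $m\in L^2(\Omega,\mathrm{Sym})$ be orthogonal to $\Hs f|_\Omega$ for all $f\in C_c^\infty(W)$. Then $m$ and $\Hs^*m$ vanish in $W$, and Lemma \ref{wucp} gives $\langle m,\Hs w\rangle=0$. By the Hahn--Banach theorem there are $f_j\in C_c^\infty(W)$ with $\Hs f_j\to\Hs w$ in $L^2(\Omega,\mathrm{Sym})$. The claim follows from $Q=\Theta_e:\Hs$.
\end{proof}

The last Lemma of this section tells when these sources fill $L^2(\Omega)$. Its first case rests on the fact that $\widetilde M$ is never far from a multiple of the identity, however anisotropic $M$ is. In the range \emph{(i)}, $\widetilde M$ automatically satisfies the condition of Cordes \cite{Cor56}.

\begin{Lem}\label{injective}
Let $\Theta\in\mathcal T$. Assume that $2s(n-2)\leq n$, or that $\Theta_e/\tr\Theta_e$ is uniformly continuous in $\Omega$. If $v\in L^2(\Omega)$ and $\DD(v\Theta_e)=0$ in $\R^n$, then $v=0$. Consequently $\{Qw:w\in C_c^\infty(\R^n)\}$ is dense in $L^2(\Omega)$.
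\end{Lem}
\begin{proof}
We may take $v$ real. Consider the first case, and suppose $v\neq0$. Write $m=v\Theta_e=m_0+\frac tnI$, where $t=\tr m$. The Fourier transform of $\DD m=0$ is
$$\Big(1+\frac{2s}n\Big)\hat t(\xi)=-2s\,\hat m_0(\xi):\Big(\xi'\otimes\xi'-\frac In\Big).$$
Since $|\xi'\otimes\xi'-I/n|^2=1-1/n$, Plancherel's theorem gives
$$\Big(1+\frac{2s}n\Big)\|t\|_{L^2}\leq2s\Big(1-\frac1n\Big)^{1/2}\|m_0\|_{L^2}.$$
A positive definite matrix of size $n\geq2$ satisfies $|M|<\tr M$. Hence $|m_0|^2=|m|^2-t^2/n<(1-1/n)t^2$ wherever $v\neq0$. It follows that $1+2s/n<2s(1-1/n)$. This says $n<2s(n-2)$, a contradiction.

In the second case, $M=\widetilde\Theta_e/\tr\Theta_e$ is uniformly continuous in $\Omega$, with values in the compact convex set $\{I\leq M\leq(1+2s)I\}$. Extend it continuously, with values in the same set, to the closure of a ball $U\supset\overline\Omega$. The hypothesis says that
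$$\int_\Omega v\,(\tr\Theta_e)\,M:\nabla^2w\,dx=0$$
for all $w\in C_c^\infty(\R^n)$, and thus for all $w\in H^2(U)$. For $M$ continuous and positive definite on $\overline U$, the equation $M:\nabla^2w=F$ has a solution $w\in H^2(U)$ for each $F\in L^2(U)$ (\cite[Theorem 9.15]{GT01}). The choice $F=v$ gives $v=0$.

Finally, if $v$ is orthogonal to all $Qw$, then $\Hs^*(v\Theta_e)=0$. By \eqref{factor} and the first part, $v=0$.
\end{proof}

\section{Main results}

\para{The high frequency limit} Formally, $N$ is the form of the operator $Q^*GQ$, whose principal symbol should be $p_a^2/p_b$. There is no symbolic calculus for measurable coefficients, but the conclusion survives after averaging. The proof approximates the coefficients in $L^2$ while the test functions stay bounded, in the spirit of the spectral asymptotics of \cite{BS72}.

\begin{Pro}\label{limit}
Let $\sigma\in\mathcal W$, let $\psi\in C_c^\infty(\Omega)$ be real, and put $w=w_{\tau,\xi}=e^{i\tau x\cdot\xi}\psi$. Then
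$$\lim_{\tau\to\infty}\int_E\left|\tau^{-2s}N[w,w]-\int_\Omega\psi(x)^2\,\frac{p_a(x,\xi)^2}{p_b(x,\xi)}\,dx\right|d\xi=0 .$$
\end{Pro}
\begin{proof}
Let $\tau\geq1$ and $\xi\in E$. All symbols are evaluated at $(x,\xi)$. The constants $C$ depend only on $n,s,\Omega,\lambda,\psi$. For a family $F=(F_\xi)_{\xi\in E}$ we write
$$\tn{F}:=\Big(\int_E\|F_\xi\|^2_{H^{-s}(\Omega)}\,d\xi\Big)^{1/2}.$$
The function $e(\theta,\eta):=c_s|\theta\cdot(\tau\xi+\eta)|^{2s}-c_s|\theta\cdot\tau\xi|^{2s}$ satisfies
\begin{equation}\label{symbolerror}
|e(\theta,\eta)|\leq C\tau^s\langle\eta\rangle^2 .
\end{equation}
Indeed, $|e|\leq C|\eta|^{2s}$ if $2s\leq1$, and $|e|\leq C(\tau+|\eta|)^{2s-1}|\eta|$ otherwise.

\emph{Step 1: the source.} By Fourier inversion, for $x\in\Omega$,
$$Qw-\tau^{2s}p_aw=(2\pi)^{-n}\int_\Sp\int_{\R^n}e(\theta,\eta)\hat\psi(\eta)\;e^{i\tau x\cdot\xi}\,e^{ix\cdot\eta}a(x,\theta)\,d\eta\,d\theta .$$
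We use \eqref{symbolerror} and Minkowski's inequality, and apply Lemma \ref{average} to $e^{ix\cdot\eta}a(\cdot,\theta)\in L^2(\Omega)$. This gives
\begin{equation}\label{source}
\|Qw-\tau^{2s}p_aw\|_{L^\infty(\Omega)}\leq C\tau^s,\qquad\tn{Qw-\tau^{2s}p_aw}\leq C .
\end{equation}
In the same way, Lemma \ref{average} applied to $\alpha(\cdot,\theta)\psi$ shows that every bounded $\alpha$ satisfies
\begin{equation}\label{linear}
\tn{\tau^{2s}p_\alpha w}\leq C\tau^s\|\alpha\|_{L^2(\Omega\times\Sp)} .
\end{equation}
In particular $\tn{Qw}\leq C\tau^s$.

Fix $\delta>0$. Extend $a$ and $b$ by $\lambda$ for $x\notin\Omega$, and mollify in $x$. We obtain functions $a_\delta,b_\delta$ with values in $[\lambda,\lambda^{-1}]$ and bounded $x$-derivatives of every order, such that
$$\|a-a_\delta\|_{L^2(\Omega\times\Sp)}+\|b-b_\delta\|_{L^2(\Omega\times\Sp)}\leq\delta .$$
By \eqref{source} and \eqref{linear},
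\begin{equation}\label{step1}
\tn{Qw-\tau^{2s}p_{a_\delta}w}\leq C+C\delta\tau^s .
\end{equation}

\emph{Step 2: an approximate solution.} Define
$$h=\psi\,\frac{p_{a_\delta}}{p_{b_\delta}},\qquad h_\theta=b_\delta(\cdot,\theta)\,h,\qquad v=e^{i\tau x\cdot\xi}h,\qquad v_\theta=e^{i\tau x\cdot\xi}h_\theta .$$
We have $|h|\leq C$. The functions $h$ and $h_\theta$ are supported in $\supp\psi$, and each of their $x$-derivatives is bounded uniformly in $\xi$ and $\theta$. Constants which may also depend on $\delta$ are called $C_\delta$. We claim that
\begin{equation}\label{step2}
\limsup_{\tau\to\infty}\ \tau^{-s}\sup_{\xi\in E}\|Lv-\tau^{2s}p_{a_\delta}w\|_{H^{-s}(\Omega)}\leq C\delta .
\end{equation}

We compare both terms with $Y:=\int_\Sp D_\theta v_\theta\,d\theta$. Observe that
$$p_{a_\delta}w=p_{b_\delta}v=c_s\int_\Sp|\theta\cdot\xi|^{2s}v_\theta\,d\theta .$$
Hence the Fourier transform of $Y-\tau^{2s}p_{a_\delta}w$ at the point $\tau\xi+\eta$ is $\int_\Sp e(\theta,\eta)\hat h_\theta(\eta)\,d\theta$. By \eqref{symbolerror}, the rapid decay of $\hat h_\theta$ and Peetre's inequality $\langle\tau\xi+\eta\rangle^{-s}\leq C\tau^{-s}\langle\eta\rangle^s$, we get
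\begin{equation}\label{Y1}
\|Y-\tau^{2s}p_{a_\delta}w\|_{H^{-s}(\R^n)}\leq C_\delta .
\end{equation}

Next, let $T_zu(x)=u(x+z)-u(x)$. For $\varphi\in\tilde H^s(\Omega)$, Plancherel's theorem and polar coordinates in $z$ give
$$\langle Y,\varphi\rangle=\frac12\int_{\R^{2n}}T_zv_{z'}(x)\,\overline{T_z\varphi(x)}\,\frac{dx\,dz}{|z|^{n+2s}} .$$
Subtracting this from $B[v,\varphi]$ and using the Cauchy--Schwarz inequality, we find
\begin{equation}\label{Y2}
\|Lv-Y\|^2_{H^{-s}(\Omega)}\leq C\int_{\R^{2n}}|\rho(x,z)|^2\,\frac{dx\,dz}{|z|^{n+2s}},\qquad\rho:=\sigma(x,x+z)T_zv-T_zv_{z'} .
\end{equation}
We have $T_zv=e^{i\tau x\cdot\xi}\big((e^{i\tau z\cdot\xi}-1)h+e^{i\tau z\cdot\xi}T_zh\big)$, and the same formula relates $v_\theta$ to $h_\theta$. Therefore
$$|\rho|\leq|\sigma(x,x+z)-b_\delta(x,z')|\,|h(x)|\,|e^{i\tau z\cdot\xi}-1|+C|T_zh|+|T_zh_{z'}| .$$
The last two terms have $L^2_x$ norm at most $C_\delta\min\{1,|z|\}$, so they contribute at most $C_\delta$ to \eqref{Y2}. After the substitution $z\mapsto z/\tau$, the first term contributes at most
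$$C\tau^{2s}\int_{\supp\psi}\int_{\R^n}|\sigma(x,x+z/\tau)-b_\delta(x,z')|^2\,\frac{\min\{1,|z|^2\}}{|z|^{n+2s}}\,dz\,dx .$$
This double integral does not depend on $\xi$. The measure $\min\{1,|z|^2\}|z|^{-n-2s}dz\,dx$ is finite on $\supp\psi\times\R^n$, and the remaining factor is bounded. By \emph{(w3)} the integral converges, as $\tau\to\infty$, to the same expression with $b(x,z')$ in place of $\sigma(x,x+z/\tau)$. This limit is at most $C\delta^2$. Together with \eqref{Y1}, this proves \eqref{step2}.

\emph{Step 3: conclusion.} Let $r=Qw-Lv$. By \eqref{step1} and \eqref{step2}, $\limsup_{\tau\to\infty}\tau^{-s}\tn{r}\leq C\delta$. Since $v\in\tilde H^s(\Omega)$, we have $GQw=v+Gr$, and so
$$N[w,w]=\langle v,Qw\rangle+\langle Gr,Qw\rangle .$$
The last term satisfies $\int_E|\langle Gr,Qw\rangle|\,d\xi\leq C\,\tn{r}\;\tn{Qw}\leq C\tau^s\,\tn{r}$. By the first estimate in \eqref{source}, uniformly in $\xi\in E$,
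$$\tau^{-2s}\langle v,Qw\rangle\longrightarrow\int_\Omega\psi^2\,\frac{p_a\,p_{a_\delta}}{p_{b_\delta}}\,dx .$$
All the symbols lie between $1/C$ and $C$ on $\Omega\times E$, so this integral differs from $\int_\Omega\psi^2p_a^2/p_b\,dx$ by at most $C\delta$. Hence the upper limit of the quantity in the statement is at most $C\delta$, and $\delta$ was arbitrary.
\end{proof}

\begin{Lem}\label{invariants}
Let $\sigma_1,\sigma_2\in\mathcal W$, and assume $N_1=N_2$ on $C_c^\infty(\R^n)\times C_c^\infty(\R^n)$. Then
\begin{gather}
\frac{p_{a_1}(x,\xi)^2}{p_{b_1}(x,\xi)}=\frac{p_{a_2}(x,\xi)^2}{p_{b_2}(x,\xi)}\qquad\text{for a.e. }x\in\Omega\text{ and all }\xi\neq0,\label{inv1}\\
\int_\Omega Q_1w\,dx=\int_\Omega Q_2w\,dx\qquad\text{for all }w\in C_c^\infty(\R^n).\label{inv2}
\end{gather}
\end{Lem}
\begin{proof}
Let $Z(x,\xi)$ be the difference of the two sides of \eqref{inv1}. It is bounded on $\Omega\times E$, and continuous and homogeneous in $\xi$. For each real $\psi\in C_c^\infty(\Omega)$, Proposition \ref{limit} gives $\int\psi^2Z\,dx=0$ for a.e.\ $\xi\in E$, hence for all $\xi\in E$. By polarization, $Z(\cdot,\xi)=0$ a.e.\ for each $\xi\in E$. Using a countable dense set of $\xi$ we get \eqref{inv1}.

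Now take $f_j$ as in Lemma \ref{constants}, and let $w$ be real. By \eqref{solution} we have $G_iQ_if_j\to-1$ in $L^2(\Omega)$. Thus $N_i[f_j,w]\to-\int_\Omega Q_iw\,dx$, and \eqref{inv2} follows.
\end{proof}

\para{The inverse problem} We can now show that, under any of the conditions \emph{(i)--(iii)}, equal partial DN maps force $\Theta_1\sim\Theta_2$.

\begin{proof}[Proof of Theorem \ref{main}]
After shrinking them, we may assume that $W_1$ and $W_2$ are disjoint.

\emph{Step 1: the exterior.} Here we argue as in \cite{Li26}. Let $f\in C_c^\infty(W_1)$, and let $u_i$ be the solution for $\Theta_i$ with exterior value $f$. By \eqref{disjoint}, \emph{(c2)}, \eqref{offsupport} and \eqref{quadratic},
$$\langle\Lambda_{\Theta_i}f,g\rangle=\langle u_i\Theta_{i,e},\Hs g\rangle\qquad\text{for all }g\in C_c^\infty(W_2).$$
Hence $m=u_1\Theta_{1,e}-u_2\Theta_{2,e}$ and $\Hs^*m$ vanish in $W_2$, and $\DD m=0$ by Lemma \ref{wucp}. In $W_1$ this reads $(\widetilde\Theta_{1,0}-\widetilde\Theta_{2,0}):\nabla^2f=0$. Since $f$ is arbitrary, $\Theta_{1,0}=\Theta_{2,0}=:\Theta_0$. In particular $\sigma_1=\sigma_2$ on $\Omega_e^2$.

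\emph{Step 2: moving the data inside.} Lemma \ref{identity} now gives \emph{Alessandrini's identity}
$$\langle G_1Q_1f,Q_1g\rangle=\langle G_2Q_2f,Q_2g\rangle,\qquad f\in C_c^\infty(W_1),\ g\in C_c^\infty(W_2).$$
Let $w,w^*\in C_c^\infty(\R^n)$. Apply Lemma \ref{rap} to $w$ in $W_1$ and to $w^*$ in $W_2$. The resulting sequences work for $Q_1$ and $Q_2$ simultaneously, and each $G_i$ is bounded on $L^2(\Omega)$. In the limit,
\begin{equation}\label{equalN}
N_1[w,w^*]=N_2[w,w^*]\qquad\text{for all }w,w^*\in C_c^\infty(\R^n).
\end{equation}

\emph{Step 3: the anisotropy.} By \eqref{inv1} and \eqref{quadratic}, for a.e.\ $x\in\Omega$ and all $\xi$,
$$\widetilde\Theta_{1,e}(x)[\xi]^2\;\widetilde\Theta_{2,d}(x)[\xi]=\widetilde\Theta_{2,e}(x)[\xi]^2\;\widetilde\Theta_{1,d}(x)[\xi].$$
Lemma \ref{algebra} yields
\begin{equation}\label{conformal}
\Theta_{1,e}=\phi\,\Theta_{2,e},\qquad\Theta_{1,d}=\phi^2\,\Theta_{2,d}\qquad\text{a.e. in }\Omega .
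\end{equation}
The function $\phi=\tr\Theta_{1,e}/\tr\Theta_{2,e}$ is measurable, lies between two positive constants, and equals $1$ in $\Omega_e$. Moreover, \eqref{inv2} says that $\Hs^*(\Theta_{1,e}-\Theta_{2,e})=0$. By \eqref{factor},
\begin{equation}\label{divdiv}
\DD(\Theta_{1,e}-\Theta_{2,e})=0\qquad\text{in }\R^n .
\end{equation}

\emph{Step 4: cases (i) and (ii).} We have $\Theta_{1,e}-\Theta_{2,e}=(\phi-1)\Theta_{2,e}$. By \eqref{divdiv} and Lemma \ref{injective}, $\phi=1$. Thus $\Theta_{1,e}=\Theta_{2,e}$ and $\Theta_{1,d}=\Theta_{2,d}$. The weights now coincide outside $\Omega^2$, as in \cite{Co20b}, and $Q_1=Q_2=:Q$.

Identity \eqref{equalN} becomes $\langle(G_1-G_2)Qw,Qw^*\rangle=0$. The range of $Q$ is dense in $L^2(\Omega)$ by Lemma \ref{injective}, and $L^2(\Omega)$ is dense in $H^{-s}(\Omega)$. Hence $G_1=G_2$, and so $B_1=B_2$ on $\tilde H^s(\Omega)$. Applying \eqref{disjoint} to functions in $C_c^\infty(\Omega)$ with disjoint supports, we conclude that $\sigma_1=\sigma_2$ a.e.\ in $\Omega^2$.

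\emph{Step 5: case (iii).} Here $\gamma_i=\Theta_0$ in $\Omega_e$, $\Theta_{i,e}=\frac12(\gamma_i+\Theta_0)$ and $\Theta_{i,d}=\gamma_i$. By \eqref{conformal} we have $\gamma_1=\phi^2\gamma_2$ and $\gamma_1+\Theta_0=\phi(\gamma_2+\Theta_0)$, so that
$$(\phi-1)(\phi\gamma_2-\Theta_0)=0 .$$
At almost every point, either $\phi=1$ and $\gamma_1=\gamma_2$, or $\gamma_1=\phi\Theta_0$ and $\gamma_2=\phi^{-1}\Theta_0$. In both cases $\gamma_1-\gamma_2=(\phi-\phi^{-1})\Theta_0$. Now \eqref{divdiv} is the constant coefficient elliptic equation $\widetilde\Theta_0:\nabla^2(\phi-\phi^{-1})=0$ for a function in $L^2(\R^n)$. Taking Fourier transforms gives $\phi=1$, and thus $\gamma_1=\gamma_2$.
\end{proof}

\begin{Rem}
Suppose that real potentials $q_i\in L^\infty(\Omega)$ are added to the equations, and that $0$ is not a Dirichlet eigenvalue. If (i) or (ii) holds and $W_1\cap W_2\neq\emptyset$, the same proof gives $\Theta_1\sim\Theta_2$ and $q_1=q_2$. Indeed, $G$ is still bounded, and the new term $qv$ in \eqref{step2} is bounded uniformly in $\tau$. Only Lemma \ref{constants} is lost, and it served only to prove \eqref{divdiv}. In its place, \eqref{schur} and \eqref{equalN} give $B_1[f,g]=B_2[f,g]$ for $f,g\in C_c^\infty(W_1\cap W_2)$. This means that $\int_\Omega(J_1-J_2)(x,y)\,dx=0$ for $y\in W_1\cap W_2$, that is, $\Hs^*(\Theta_{1,e}-\Theta_{2,e})=0$ there. Lemma \ref{wucp} then gives \eqref{divdiv}. At the end, $B_1=B_2$ and $\sigma_1=\sigma_2$ imply $q_1=q_2$.
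\end{Rem}

\section{A random walk interpretation for AFCE}

This section is only an interpretation, and no proof depends on it. As in \cite{Va09}, \cite{Co20a} and \cite{Co20b}, one may regard $J(x,y)$ as the rate at which a particle jumps from $x$ to $y$. The matrix $\Theta$ makes some directions more likely than others. For a particle at $x\in\Omega$, the function $a(x,\cdot)$ weighs the directions of the jumps which leave $\Omega$, while $b(x,\cdot)$ weighs those of the very short jumps.

Formula \eqref{schur} splits the traffic from $W_1$ to $W_2$ into direct jumps and excursions through $\Omega$. An excursion consists of a jump into $\Omega$, a walk inside it, and a jump out. In Proposition \ref{limit} each of the two jumps contributes a factor $p_a$, and the walk contributes $1/p_b$. The anisotropy of $\Theta_e$ is therefore counted twice and that of $\Theta_d$ only once, so they cannot cancel. Nothing in this picture requires the angular laws to be quadratic.

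\section{A generalization to arbitrary angular dependence}

We now consider the stable-like energies
$$B_k[u,u]=\frac12\int_{\R^n}\int_{\R^n}k(x,(y-x)')\,\frac{|u(x)-u(y)|^2}{|x-y|^{n+2s}}\,dy\,dx .$$
Fix a bounded, measurable, even function $k_0\geq0$ on $\Sp$. Let $\mathcal K$ be the set of bounded measurable functions $k(x,\theta)$ which are even in $\theta$, bounded away from zero for $x\in\Omega$, and equal to $k_0(\theta)$ for $x\in\Omega_e$. The unknown is now a function of $2n-1$ variables. The form $B_k$ is \eqref{form} with the weight
$$\sigma(x,y)=\tfrac12\big(k(x,(y-x)')+k(y,(y-x)')\big).$$
As in Remark \ref{means}, $\sigma\in\mathcal W$ with $a=\frac12(k+k_0)$ and $b=k$. We call its DN map $\Lambda_k$.

\begin{The}\label{general}
Let $n\geq2$, $s\in(0,1)$ and $k_1,k_2\in\mathcal K$. Assume that $k_1\geq k_0$ a.e., or that $k_1\leq k_0$ a.e. Let $W=\{|x|>R\}$ be contained in $\Omega_e$. If $\Lambda_{k_1}f|_W=\Lambda_{k_2}f|_W$ for all $f\in C_c^\infty(W)$, then $k_1=k_2$ a.e.
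\end{The}

No sign condition is placed on $k_2$. If $k_0=0$, the energy density is integrated over the body $\Omega$ alone, as in the classical problem, and the condition on $k_1$ is empty as well. We first need a substitute for Lemma \ref{rap}. It is related to the approximation theorem of \cite{DSV17}, but it treats all directions at once.

\begin{Lem}\label{farrap}
Let $R'>0$ and $w\in C_c^\infty(\R^n)$. There are $f_j\in C_c^\infty(\{|x|>R'\})$ such that $Qf_j\to Qw$ in $L^2(\Omega)$ for every $\sigma\in\mathcal W$.
\end{Lem}
\begin{proof}
It is enough to achieve $D_\theta f_j(x)\to D_\theta w(x)$ in $L^2(\Omega\times\Sp)$. Let $m\in L^2(\Omega\times\Sp)$ be orthogonal to $D_\theta f(x)$ for all $f\in C_c^\infty(\{|x|>R'\})$. Then the distribution $F=\int_\Sp D_\theta m(\cdot,\theta)\,d\theta\in H^{-2s}$ has compact support, so $\hat F$ is entire. For $\omega\in\Sp$ and $r\in\R$,
$$\hat F(r\omega)=|r|^{2s}g(r),\qquad g(r):=c_s\int_\Sp\int_\Omega|\theta\cdot\omega|^{2s}e^{-irx\cdot\omega}m(x,\theta)\,dx\,d\theta ,$$
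and $g$ is entire as well. If $g\not\equiv0$, then $|r|^{2s}$ agrees with a meromorphic function for small real $r\neq0$. Thus $|r|^{2s}/r^j$ has a non-zero limit as $r\to0$ from both sides, for some integer $j$. This forces $j=2s$ and $j$ even, which is impossible. Hence $F=0$, and $m$ is orthogonal to $D_\theta w(x)$. The Hahn--Banach theorem completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{general}]
Fix $f\in C_c^\infty(W)$, and choose $R'>R$ with $\supp f\subset\{|x|<R'\}$. By Lemma \ref{identity}, $N_1[f,g]=N_2[f,g]$ for all $g\in C_c^\infty(\{|x|>R'\})$. By Lemma \ref{farrap}, this extends to all $g\in C_c^\infty(\R^n)$. A second application of that Lemma extends it to all $f\in C_c^\infty(\R^n)$. Hence Lemma \ref{invariants} applies.

Write $p_i=p_{k_i}$ for $i=0,1,2$. Formula \eqref{inv1} says that $(p_1+p_0)^2/p_1=(p_2+p_0)^2/p_2$, that is,
$$(p_1-p_2)(p_1p_2-p_0^2)=0 .$$
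If $k_1\geq k_0$, then $p_1\geq p_0$, and either alternative gives $p_2\leq p_1$. If $k_1\leq k_0$, we get $p_2\geq p_1$ in the same way. Thus $p_1-p_2$ has a fixed sign.

On the other hand, \eqref{inv2} and Fourier inversion give
$$\int_\Omega(p_1-p_2)(x,\xi)\,e^{ix\cdot\xi}\,dx=0\qquad\text{for all }\xi\in\R^n .$$
Put $\xi=r\omega$ with $\omega\in\Sp$, divide by $r^{2s}$ and let $r\to0^+$. We obtain $\int_\Omega(p_1-p_2)(x,\omega)\,dx=0$. Because of the fixed sign, and by continuity in $\omega$, we have $p_1(x,\cdot)=p_2(x,\cdot)$ for a.e.\ $x\in\Omega$. Finally,
$$p_i(x,\xi)=\int_{\R^n}(1-\cos z\cdot\xi)\,\frac{k_i(x,z')}{|z|^{n+2s}}\,dz ,$$
and a symmetric L\'evy measure is determined by its characteristic exponent (\cite[Theorem 8.1]{Sa99}). Therefore $k_1=k_2$ a.e.
\end{proof}

\end{document}
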